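\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Algebraic tori in the complement of arbitrary quartic surfaces}
\author{Claude}
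\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quartic surfaces $B\subset\pp^3$ whose complement contains an algebraic torus $\Gm^3$, with no assumption on the singularities of $B$. They are given by five explicit types of equations. Previously the answer was known for semi-log canonical quartics. To treat the others, we show that a torus in the complement of an anticanonical divisor of $\pp^n$ either makes the pair of cluster type or extends to an open subset $\aff^1\times\Gm^{n-1}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational geometry of singular quartic surfaces is a classical subject. Noether described the rational quartics with a double point~\cite{Noe89}, and the non-normal quartics were classified by Jessop and Urabe~\cite{Jes16,Ura86}. More recent work concerns the pair $(\pp^3,B)$ defined by a quartic $B$. Mella showed that every rational quartic is Cremona equivalent to a plane~\cite{Mel20}. Ducat showed that $(\pp^3,B)$ is crepant birational to a toric pair if it is log canonical of coregularity zero~\cite{Duc24}.

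A finer problem is to decide whether $\pp^3\setminus B$ has an open subset isomorphic to $\Gm^3$. If $B$ is semi-log canonical (slc), this happens exactly when $(\pp^3,B)$ is of \emph{cluster type}~\cite{Cor25,EFM24}. The problem was taken up by Alves da Silva, Figueroa, and Moraga~\cite{AFM24} for slc quartics of coregularity zero. Their main theorem provides a torus when $B$ is non-normal and its nodal locus does not lie in a plane. They also found a torus when $B$ has a triple point, and they settled the reducible case. Moraga and Oda~\cite{MO26} then completed the classification of the slc quartics with a torus in their complement.

The existence of a torus does not force $B$ to be slc. If $B$ is not slc, then no torus embedding is crepant, so the theory of log Calabi--Yau pairs used in these works does not apply. The two sufficient conditions of~\cite{AFM24} also fail in this range (see Examples~\ref{ex:triple} and~\ref{ex:cubic}). Our main theorem solves the problem for every quartic, including reducible and non-reduced ones. In its statement, $F_d$ denotes a form of degree $d$ in $x,y,z$.

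\begin{theorem}\label{thm:main}
Let $F\in\cc[x,y,z,w]$ be a nonzero quartic form and let $B=\{F=0\}$. Then $\pp^3\setminus B$ contains an open subset isomorphic to $\Gm^3$ if and only if, after a linear change of coordinates, $F$ is of one of the following types.
\begin{enumerate}
\item[(I)] $F=wF_3+F_4$, where $F_3\neq0$ defines a singular plane cubic other than three distinct concurrent lines.
\item[(II)] $F=x\big(wy(x+y)+F_3\big)+y^3z$.
\item[(III)] $F=w^2x^2+2wF_3+F_4$, and $\psi:=F_3(1,y,z)^2-F_4(1,y,z)$ has the form
\[
\psi=m(t_1)^2t_2^2+P(t_1)t_2+R(t_1),\qquad (t_1,t_2)=(y,z)\ \text{ or }\ (z+y^2,y).
\]
Here $m,P,R$ are polynomials, $\deg m\le1$, and either $m\neq0$ or $P$ is nonzero with at most one distinct root.
\item[(IV)] For constants $\alpha,\beta,\gamma,\delta,\epsilon,\kappa$, with exactly one of $\alpha,\delta$ nonzero,
\begin{align*}
F={}&(wx+z^2+\gamma y^2)^2+\alpha(yz+\kappa x^2+\beta y^2)^2\\
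&+y(y^2w-2\kappa xyz-\kappa^2x^3)+y^3(\delta x+\epsilon y).
\end{align*}
\item[(V)] $F$ is the square of a quadratic form.
\end{enumerate}
\end{theorem}

The theorem is new for quartics that are not slc. For slc quartics it expresses the classification of~\cite{AFM24,MO26} by equations. Our proof covers both cases and does not use that classification. The two cases are separated by the following statement, valid in every dimension.

\begin{theorem}\label{thm:dichotomy}
Let $B\subset\pp^n$ be an effective divisor of degree $n+1$ and let $T\subset\pp^n\setminus B$ be an open subset isomorphic to $\Gm^n$.
\begin{enumerate}
\item If $(\pp^n,B)$ is log canonical, then the invariant volume form of $T$ has divisor $-B$. In particular, the pair is of cluster type.
\item Otherwise, $T$ lies in an open subset of $\pp^n\setminus B$ isomorphic to $\aff^1\times\Gm^{n-1}$.
\end{enumerate}
\end{theorem}

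Part (1) is known~\cite{Cor25,EFM24}. Part (2) turns the non-slc case into a question about additive group actions. We find two main obstructions there. The first applies when the top weighted part of an affine equation of $B$ is a Du Val polynomial of type $D$ or $E$. The second applies when the complement does carry an $\aff^1$-fibration, but every cylinder $\aff^1\times\Gm^2$ must follow that fibration and too many fibers are disconnected.

Several ingredients have precedents. The degeneration of locally nilpotent derivations along filtrations is due to Makar-Limanov and Kaliman~\cite{ML96,KML07}. For complements of del Pezzo surfaces, Dubouloz and Kishimoto lifted additive group actions to a cyclic cover~\cite{DK15}, and Cheltsov, Dubouloz, and Park related them to cylinders in the boundary~\cite{CDP18,CPW16}. In the slc case, we use a variant of the valuative obstruction of Alves da Silva, Figueroa, Moraga, and Y\'a\~nez~\cite{AFMY26}, in place of the irrationality of cyclic covers used in~\cite{MO26}. Our tori are built by elementary substitutions, as in~\cite{MO26}. The division of double points into three classes goes back to Noether; see also~\cite{Duc24}.

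Section~\ref{sec:prelim} collects facts on logarithmic forms and derivations. In Section~\ref{sec:tori}, we prove Theorem~\ref{thm:dichotomy} and construct the tori. Section~\ref{sec:criteria} contains the obstructions. We apply them to cones and triple points in Section~\ref{sec:triple}, and to double points in Section~\ref{sec:double}, where the proof of Theorem~\ref{thm:main} is completed. Section~\ref{sec:examples} contains examples and questions.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\cc$. A \emph{torus in} a variety is an open subset isomorphic to an algebraic torus. The invariant volume form of a torus $T$ is written $\omega_T$. Identities between differential forms are understood up to a nonzero constant. For singularities of pairs, see~\cite{KM98}.

\subsection{Logarithmic forms}
Let $K$ be a function field of dimension $n$. An \emph{$m$-canonical form} is a nonzero element $\theta$ of $(\Omega^n_K)^{\otimes m}$. By a valuation we always mean a positive rational multiple $v=e\ord_E$ of the order along a prime divisor on a smooth model of $K$. We set
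\[
A_\theta(v)=e(\ord_E\theta+m),\qquad\text{so that}\qquad A_{f\theta}(v)=A_\theta(v)+v(f).
\]
The form $\theta$ is \emph{logarithmic} if $A_\theta(v)\geq0$ for all $v$. The valuations with $A_\theta(v)=0$ are then its \emph{log canonical places}. We use the following standard facts freely.
\begin{itemize}
\item The number $A_\theta(v)$ is unchanged if we pull $\theta$ back to a finite extension of $K$ and extend $v$. So being logarithmic can be tested in a finite extension.
\item An $m$-canonical form on a smooth projective curve is logarithmic if and only if its poles have order at most $m$. The product of logarithmic $m$-canonical forms on $X$ and $Y$ is logarithmic on $X\times Y$.
\item The only logarithmic $m$-canonical form that is regular on a torus $T$ is $\omega_T^m$. Its log canonical places are the toric valuations.
\end{itemize}
For instance, if $k(x,y)$ is a binary quartic whose roots have multiplicity at most two and $\lambda=y/x$, then
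\begin{equation}\label{eq:binary}
\frac{(dx\wedge dy)^2}{k(x,y)}=\frac{(d\log x\wedge d\lambda)^2}{k(1,\lambda)}\quad\text{is logarithmic.}
\end{equation}

\begin{lemma}\label{lem:units}
Let $T$ be a torus.
\begin{enumerate}
\item If $\chi$ is a nonconstant unit on $T$ and $c\in\cc^*$, then the divisor of $\chi-c$ is nonempty and reduced, and its components are isomorphic to tori.
\item If $T\to V$ is a dominant morphism to a smooth surface, then $\bar\kappa(V)\le0$. That is, any two logarithmic $m$-canonical forms regular on $V$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
A unit is a multiple of a character, which gives (1). For (2), the differential at a general point is injective on some coordinate $2$-plane. So a translate of a two-dimensional subtorus dominates $V$, and we pull the forms back to it.
\end{proof}

\subsection{Locally nilpotent derivations}
Let $\cR$ be a $\cc$-subalgebra of $K$ with fraction field $K$, not necessarily finitely generated. Let $\partial\neq0$ be a locally nilpotent derivation of $\cR$. Its kernel is algebraically closed in $\cR$. If $L$ is the fraction field of the kernel, then $\cR\subset L[s]$ and $\partial=d/ds$ for some $s\in K$; see~\cite[Chapter 1]{Fre17}. The valuation $v_\partial=-\deg_s$ is nonpositive on $\cR\setminus\{0\}$ and vanishes on $L^*$.

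\begin{definition}
Let $\omega$ be a canonical form of $K$. A nonzero locally nilpotent derivation $\partial$ of $\cR$ is \emph{admissible} for $\omega$ if the Lie derivative of $\omega$ along $\partial$ is zero.
\end{definition}

\begin{lemma}\label{lem:large}
Let $\partial$ be admissible for $\omega$, and let $v$ extend $v_\partial$ to a finite extension $K'$ of $K$. If $f\in K'$ and $\omega^m/f$ is logarithmic for some $m\geq1$, then $v(f)<0$. In particular, $\omega$ is not logarithmic.
\end{lemma}

\begin{proof}
Admissibility means that $\omega=\eta\wedge ds$ for a canonical form $\eta$ of $L$. Hence $A_\omega(v)=-1$ and $0\le A_{\omega^m/f}(v)=-m-v(f)$.
\end{proof}

Let $\nu$ be a valuation of $K$. We write $\gr\cR\subset\gr K$ for the associated graded rings and $\bar f$ for the initial form of $f$. The two rings have the same fraction field, which is a function field of dimension $n$. Choose $t_1,\dots,t_n\in K$ with algebraically independent initial forms. For $\omega=f\bigwedge d\log t_i$, put $\bar\omega=\bar f\bigwedge d\log\bar t_i$. The next lemma is the usual degeneration of a derivation~\cite{ML96,KML07}, keeping track of the volume form.

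\begin{lemma}\label{lem:initial}
A derivation $\partial$ of $\cR$ admissible for $\omega$ induces a homogeneous derivation $\bar\partial$ of $\gr\cR$ admissible for $\bar\omega$. It kills the initial forms of the elements of $\ker\partial$. A $\Gm$-action on $\cR$ that fixes $\nu$ and rescales $\partial$ also rescales $\bar\partial$.
\end{lemma}

\begin{proof}
For a nonzero derivation $D$ of $K$, the number $e(D)=\min_g(\nu(Dg)-\nu(g))$ is finite. Indeed, a multiple of $D$ is a vector field that is regular along the divisor of $\nu$ and tangent to it. So $D$ induces a nonzero derivation $\bar D$ of $\gr K$ of degree $e(D)$. It cannot kill every $\bar t_i$, whence $e(D)=\min_i\nu(Dt_i/t_i)$. In particular, $D_i=t_i\,\partial/\partial t_i$ has $e(D_i)=0$ and $\bar D_i=\bar t_i\,\partial/\partial\bar t_i$.

Write $\partial=\sum f_iD_i$. The invariance of $\omega$ reads $\sum D_i(ff_i)=0$. The part of degree $\nu(f)+e(\partial)$ of this identity says that $\bar\partial$ preserves $\bar\omega$. The other assertions are immediate from the definition of $\bar\partial$.
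\end{proof}

\section{Tori and cylinders}\label{sec:tori}

In this section, we prove Theorem~\ref{thm:dichotomy} and the existence part of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let $U=\pp^n\setminus B$ and let $\omega$ be a form with divisor $-B$. The pair is log canonical if and only if $\omega$ is logarithmic. In that case $\omega=\omega_T$, since $\omega$ is regular on $T$.

Suppose that $\omega$ is not logarithmic. The poles of $\omega_T$ are simple. If none of them met $U$, then $\dv(\omega_T)+B$ would be effective of degree zero, giving $\omega=\omega_T$. So $\omega_T$ has a pole along a prime divisor $E\subset U$, and $\ord_E$ is a toric valuation. Let $T^+\simeq\aff^1\times\Gm^{n-1}$ be the toric variety of the corresponding ray. The birational map $T^+\dashrightarrow U$ is a local isomorphism in codimension one. It is a morphism because $U$ is affine. Its Jacobian has no zeros in codimension one, so it is \'etale. By Zariski's main theorem it is an open immersion.
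\end{proof}

\begin{notation}
From now on, $F$ is a nonzero quartic form, $B=\{F=0\}$, $U=\pp^3\setminus B$, and $\omega$ has divisor $-B$. We call $F$ \emph{standard} if it is of one of the types (I)--(V) in suitable linear coordinates. We write $\phi$ for the restriction of $F$ to an affine chart, which is $x=1$ unless stated otherwise.

If $F$ is not a square, then $M=\{F=1\}\subset\aff^4$ is a connected \'etale cover of $U$ of degree four. The pull-back of $\omega$ to $M$ is the residue form $dx\wedge dy\wedge dz\wedge dw/dF$, and we again call it $\omega$.
\end{notation}

\begin{lemma}\label{lem:cylinder}
Assume that $F$ is not a square, $\omega$ is not logarithmic, and $U$ contains a torus. Then there are a derivation $\partial$ of $\oo(M)$ admissible for $\omega$ and an element $h\in\ker\partial$ such that $M_h\simeq\aff^1\times\Gm^2$ and $(\ker\partial)_h=\oo(\Gm^2)$.
\end{lemma}

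\begin{proof}
The open set $T^+\subset U$ is affine, so its complement is cut out by a form $h$. Its preimage $M_h$ is a connected finite \'etale cover of $\aff^1\times\Gm^2$, hence is isomorphic to $\aff^1_t\times\Gm^2$. The unit $h$ and the nowhere vanishing form $\omega$ are invariant under translations in $t$. Take $\partial=h^N\,d/dt$ with $N$ large.
\end{proof}

\begin{proposition}\label{prop:existence}
If $F$ is standard, then $U$ contains a torus.
\end{proposition}

\begin{proof}
In each case we give three functions on an affine chart whose nonvanishing locus lies in $U$ and is a torus with these functions as coordinates.

\emph{Type} (I). Put a singular point of $F_3$ at $[0:0:1]$. If it is a double point, we may assume that the coefficient of $z$ in $F_3$ is $xy$ or $x^2$, and we take $(y,F_3,\phi)$. Otherwise we may assume that $F_3$ is $x^2y$ or $x^3$, and we take $(y,z,\phi)$.

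\emph{Type} (II). In the chart $y=1$ we have $\phi=xw'+z$ with $w'=w(x+1)+F_3$. Take $(x+1,w',\phi)$.

\emph{Type} (III). Let $u=w+F_3-m(t_1)t_2$. Then $(t_1,t_2,u)$ are coordinates on $\aff^3$ and $\phi=(2mu-P)t_2+u^2-R$. If $m\neq0$, choose $c$ such that $m$ has no root other than $c$, and take $(t_1-c,\,2mu-P,\,\phi)$. If $m=0$, choose $c$ in the same way for $P$, and take $(t_1-c,u,\phi)$.

\emph{Type} (IV). In the chart $y=1$, put $Z=z+\kappa x^2$ and $W=w-2\kappa xz-\kappa^2x^3$. Then $(x,Z,W)$ are coordinates and
\begin{equation}\label{eq:IV}
\phi=\xi^2+\alpha(Z+\beta)^2+W+\delta x+\epsilon,\qquad \xi=xW+Z^2+\gamma.
\end{equation}
Suppose that $\alpha\neq0=\delta$, and let $\lambda=\xi+\sqrt{-\alpha}\,(Z+\beta)$. On $\{W\neq0\}$ the functions $(W,\lambda,Z)$ are coordinates, and $\phi=\lambda^2-2\sqrt{-\alpha}\,\lambda(Z+\beta)+W+\epsilon$. Take $(W,\lambda,\phi)$. Suppose that $\alpha=0\neq\delta$. Let $\mu=W+\delta x$ and $\lambda_\pm=Z\pm(W-\delta x)/(2\sqrt\delta)$. Then $\xi=\lambda_+\lambda_-+\mu^2/(4\delta)+\gamma$ and $\phi=\xi^2+\mu+\epsilon$. Take $(\lambda_+,\xi,\phi)$.

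\emph{Type} (V). Either $U=\aff^3$, or we may assume that $F=(xw+q(y,z))^2$ and take $(y,z,w+q)$.
\end{proof}

\section{Criteria for the absence of tori}\label{sec:criteria}

In this section, we prove the obstructions used in the classification. Squares are standard, so from here to the end of Section~\ref{sec:double} we assume that $F$ is not a square.

\subsection{Criteria on the boundary}
We equip an integral surface $S=\{\Psi=0\}\subset\aff^3$ with its residue form $\omega_S$.

\begin{definition}
An integral affine surface $S$ with a canonical form $\omega_S$ is \emph{negative} if $\omega_S$ is logarithmic and $v(g)\le0$ for every log canonical place $v$ and every nonzero $g\in\oo(S)$.

It is \emph{of type DE} if it is isomorphic, together with its form, to a surface $\{\Psi=0\}\subset\aff^3$ such that, for some positive weights, the part $\Psi_0$ of highest weight defines a Du Val singularity of type $D_n$ or $E_n$.
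\end{definition}

\begin{proposition}\label{prop:boundary}
Assume that $\phi=F(1,y,z,w)$ is irreducible. If $S=\{\phi=0\}\subset\aff^3$ is negative or of type DE, then $U$ contains no torus.
\end{proposition}

\begin{proof}
We first comment on type DE. Since $\Psi_0$ is irreducible, minus the weighted degree induces a valuation $\nu_S$ of $\cc(S)$, and
\[
\gr\oo(S)=\oo(\{\Psi_0=0\})=\cc[s_1,s_2]^\Gamma
\]
for a non-cyclic finite group $\Gamma\subset\mathrm{SL}_2(\cc)$. The grading is proportional to the usual degree, and $\bar\omega_S=ds_1\wedge ds_2$. The number $A_{\omega_S}(\nu_S)$ is the weight of $\Psi_0$ minus the sum of the three weights, which is negative for a Du Val singularity. So $\omega_S$ is not logarithmic.

Suppose now that $T\subset U$ is a torus.

\medskip
\noindent\textit{Case 1:} $\omega$ is logarithmic.

Then $\omega=\omega_T$ and $\ord_S$ is a toric valuation. Let $T'\simeq\Gm^2$ be the corresponding orbit. We have $\cc(S)=\cc(T')$ and $\omega_S=\omega_{T'}$, so $S$ is not of type DE.

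Choose a character of $T$ that restricts to a nonconstant character of $T'$. Write it as a quotient $h_1/h_2$ of coprime forms of degree $d$. Neither $h_i$ has a zero on $T$ or vanishes identically on $S$. So $x^d/h_i$ is regular on $T$ and has order zero along $T'$, and hence restricts to a nonzero Laurent polynomial on $T'$. This restriction is $1/g_i$, where $g_i=h_i(1,y,z,w)|_S\in\oo(S)$. One of the $1/g_i$ is nonconstant, so it has a pole along a toric valuation $v$ of $T'$. Then $v(g_i)>0$, and $S$ is not negative.

\medskip
\noindent\textit{Case 2:} $\omega$ is not logarithmic.

Let $\partial$ be as in Lemma~\ref{lem:cylinder}. The field $\cc(M)$ is obtained from $\cc(U)$ by adjoining $x$, with $x^{-4}=\phi$. For the valuation extending $\ord_S$ we therefore have
\[
\gr\cc(M)=\cc(S)[x^{\pm1}],\qquad\bar\omega=d\log x\wedge\omega_S.
\]
By Lemma~\ref{lem:initial}, the ring $\cR=\gr\oo(M)$ has a homogeneous derivation admissible for $\bar\omega$. By Lemma~\ref{lem:large}, the form $\omega_S$ is not logarithmic. So $S$ is not negative, and we may assume that it is of type DE.

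An element of $\oo(M)$ is a sum of forms whose degrees are distinct modulo four. A form of degree $d$ equals $x^d\phi^jg$, where $g$ is a polynomial on the chart not divisible by $\phi$. Its initial form is $x^{d-4j}g|_S$. If $x\nmid F$, then $d-4j\geq0$. If $x\mid F$, then $x$ is a unit on $M$. In both cases, every nonzero homogeneous element of $\cR$ is a product $x^eg$ with $g\in\oo(S)$ and $x^e\in\cR$.

Apply Lemma~\ref{lem:initial} to $\cR$ and the valuation $\sum g_ex^e\mapsto\min\nu_S(g_e)$. We get a bigraded ring $\cR'\subset\cc[s_1,s_2]^\Gamma[x^{\pm1}]$ with a bihomogeneous derivation $\partial'$ admissible for $\omega'=d\log x\wedge ds_1\wedge ds_2$. Its kernel has transcendence degree two. So the kernel contains an element $x^eg$, where $g$ is a nonconstant invariant binary form and $x^e\in\cR'$. Let $v$ extend $v_{\partial'}$ to $\cc(x,s_1,s_2)$. Then $v(g)=-v(x^e)\geq0$.

The group $\Gamma$ preserves no line, so no root of $g$ has multiplicity greater than $\frac12\deg g$. Hence $g^2$ is a product of factors $\ell\ell'$ with $\ell,\ell'$ independent linear forms. The form $\omega'/(\ell\ell')=d\log x\wedge d\log\ell\wedge d\log\ell'$ is logarithmic. Lemma~\ref{lem:large} gives $v(g)<0$, a contradiction.
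\end{proof}

Suppose that $S$ has a compactification with Du Val singularities on which the boundary is a smooth irreducible curve equal to $-\dv\omega_S$. That curve is the only log canonical place, so $S$ is negative. We need three more classes.

\begin{lemma}\label{lem:negative}
The following surfaces in $\aff^3_{u,y,z}$ are negative.
\begin{enumerate}
\item $u^2=f(1,y,z)$, where the plane quartic $f(x,y,z)$ has no point of multiplicity four, is smooth or nodal at each point of the line $x=0$, and $f(0,y,z)$ is nonzero with roots of multiplicity at most two.
\item $u^2=ez^3+a(y)z^2+b(y)z+c(y)$, where $e\in\cc^*$, $\deg a=2$, $\deg b\le1$, and $2\le\deg c\le5$.
\item $a_1u^2+a_2z^2+b_1u+b_2z+c=0$, with coefficients in $\cc[y]$, where $a_1a_2$ is a quadratic polynomial with distinct roots, $\deg b_i<\deg a_i$, and $\deg c\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a sufficient condition. Suppose that on a smooth projective model we have $-\dv\omega_S=D_1+D_2$, where the $D_i$ are smooth curves meeting transversally at two points and $D_i^2\le0$. Suppose also that the elements of $\oo(S)$ have no poles off $D_1\cup D_2$. We claim that $S$ is negative.

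For nonconstant $g\in\oo(S)$, write $\dv g=C+m_1D_1+m_2D_2$, where $C\geq0$ contains neither $D_i$. Since $g$ has a pole, we may assume that $m_1<0$. Then
\[
0\le C\cdot D_1=-m_1D_1^2-2m_2\le-2m_2.
\]
So $m_2\le0$, and in the same way $C\cdot D_2\le-2m_1$. The log canonical places other than the $D_i$ are the monomial valuations $v$ at the two nodes, say with $v(D_i)=e_i>0$. They satisfy $v(C)\le e_2\,C\cdot D_1$ and $v(C)\le e_1\,C\cdot D_2$. Averaging gives $v(C)\le-e_1m_1-e_2m_2$, that is, $v(g)\le0$. This proves the claim.

(1) The quartic $f$ is reduced, because a multiple component would meet $x=0$. A reduced quartic without a quadruple point has simple singularities. So the double plane branched along $f$ is Du Val. On its minimal resolution, $D=-\dv\omega_S$ is the pull-back of the line $x=0$. If $f(0,y,z)$ has simple roots, then $D$ is smooth and irreducible. If it has exactly one double root, then $D$ is a nodal curve with $D^2=2$, or a cycle with self-intersections $(0,-2)$. If it has two double roots, then $D$ is one of the cycles $(-1,-1)$, $(-1,-1,-2)$, $(-1,-2,-1,-2)$. Blowing up the node of the nodal curve gives $(-2,-1)$. Contracting $(-1)$-curves turns the last two cycles into $(0,-1)$ and $(0,0)$. So the claim applies.

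(2) The discriminant in $z$ is a polynomial of degree $6+\deg c<12$. So this Weierstrass equation is minimal at every value of $y$, and $S$ is Du Val. The closure of $S$ in $\pp(1,1,2,3)$ has an irreducible nodal anticanonical boundary $D$ with $D^2=1$. Near the node, the closure has an equation $\zeta\zeta'=x^k$ with $D=\{x=0\}$ and $k=6-\deg c\in\{1,2,3,4\}$. It is smooth at the other points of $D$. If $k=1$, blowing up the node gives $(-3,-1)$. Otherwise the minimal resolution gives $(-1,-2)$, $(-1,-2,-2)$, or $(-1,-2,-2,-2)$. The last two contract to $(-1,-1)$ and $(-1,0)$. Again the claim applies.

(3) Put $u'=u+b_1/(2a_1)$ and $z'=z+b_2/(2a_2)$. The equation becomes $a_1u'^2+a_2z'^2+c'=0$, where $c'\in\cc(y)$ has degree $\deg c$. As $a_1,a_2$ are coprime, $S$ is integral. The affine conic $r^2=-a_1(y)a_2(y)$ is a copy of $\Gm$, with a coordinate $\tau$ such that $dy/r=d\log\tau$. Let $\zeta=a_1u'+rz'$. Then
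\[
a_1u'-rz'=-a_1c'/\zeta,\qquad\cc(S)(r)=\cc(\tau,\zeta),\qquad\omega_S=d\log\tau\wedge d\log\zeta.
\]
So $\omega_S$ is logarithmic, and a log canonical place extends to a valuation $v$ that is monomial in $\tau,\zeta$. Its restriction to $\cc(y)$ is a nonnegative multiple of $-\deg$.

Represent $0\neq g\in\oo(S)$ by a polynomial of least possible degree $k$ in $u,z$, and let $g_k$ be its part of degree $k$. By Gauss's lemma, the form $a_1u^2+a_2z^2$, which is irreducible over $\cc(y)$, does not divide $g_k$ over $\cc(y)$. So their resultant $N\in\cc[y]$ is nonzero. Expand $g$ as a Laurent polynomial in $\zeta$. The product of the coefficients of $\zeta^k$ and $\zeta^{-k}$ is
\[
g_k\Big(\frac1{2a_1},\frac1{2r}\Big)\,g_k\Big(\frac1{2a_1},-\frac1{2r}\Big)\,(-a_1c')^k=N\cdot\Big(\frac{-c'}{4a_1a_2}\Big)^k.
\]
This is a rational function of $y$ of nonnegative degree. Since $v$ is monomial, $2v(g)$ is at most the value of $v$ on it. Hence $v(g)\le0$.
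\end{proof}

\subsection{Criteria using a ruling}
We now consider the case in which $M$ has a known $\aff^1$-fibration.

\begin{definition}
A \emph{ruling} of $M$ consists of a dominant morphism $\rho\colon M\to V$ to a normal affine surface, a canonical form $\eta$ of $V$, and $s\in\cc(M)$, such that $\oo(M)\subset\cc(V)[s]$, $\omega=\eta\wedge ds$, and $\partial_0=d/ds$ preserves $\oo(M)$. We put $\cA=\oo(M)\cap\cc(V)$, the kernel of $\partial_0$.

The ruling \emph{splits along} a nonzero $\pi\in\oo(V)$ if there is $u\in\oo(M)$ with $\partial_0u=\pi$ such that:
\begin{itemize}
\item the fibers of $\rho$ over $\{\pi=0\}$ have dimension at most one, and
\item over a general point of each component of $\{\pi=0\}\subset V$, the function $u$ takes finitely many, and at least two, values on the fiber.
\end{itemize}
\end{definition}

If $M$ has a ruling, then $\omega$ is not logarithmic, so Lemma~\ref{lem:cylinder} applies as soon as $U$ contains a torus.

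\begin{proposition}\label{prop:ruling}
Assume that $M$ has a ruling and that $U$ contains a torus. Let $\partial$ and $h$ be as in Lemma~\ref{lem:cylinder}.
\begin{enumerate}
\item If the ruling splits along $\pi$, and $b\eta^2/\pi$ is logarithmic for some nonzero $b\in\oo(V)$, then $\ker\partial=\cA$.
\item If the ruling splits along $\pi$ and $\ker\partial=\cA$, then $\pi$ is a unit on $M_h$, and hence on a torus in $M$.
\item If $V\setminus\rho(M)$ is finite, then $(V,\eta)$ is not negative.
\end{enumerate}
\end{proposition}

\begin{proof}
For a component $\Gamma$ of $\{\pi=0\}\subset V$, let $\oo_\Gamma$ be its local ring and let $\cR_\Gamma=\oo(M)\otimes_{\oo(V)}\oo_\Gamma$. In (1) and (2), every component of $\{\pi=0\}\subset M$ dominates such a curve $\Gamma$.

(1) Let $g\in\oo(M)$ be nonzero. Regard it as a polynomial in $u$ over $\cc(V)$, with leading term $cu^n$. We claim that $c^2\pi^n\in\cA$. Since $\pi^jg^{(j)}(u)=\partial_0^jg$ is regular on $M$ for every $j$, the function $c$ is regular where $\pi\neq0$. So it suffices to show that $\pi^ic\in\oo_\Gamma$ for every $\Gamma$, where $i=\lfloor n/2\rfloor$.

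The ring $\cR_\Gamma$ is flat over the discrete valuation ring $\oo_\Gamma$. Hence $\cR_\Gamma\otimes_{\oo_\Gamma}\cR_\Gamma\subset\cc(V)[u_1,u_2]$. The coefficient $c$ is the sum of the residues at $u_1$ and $u_2$ of
\[
\frac{g(u)\,du}{(u-u_1)^{i+1}(u-u_2)^{n-i}}.
\]
These residues involve only derivatives of $g$ of order at most $i$. Therefore $(u_1-u_2)^n\pi^ic$ lies in $\cR_\Gamma\otimes_{\oo_\Gamma}\cR_\Gamma$. If $\pi^ic$ had a pole along $\Gamma$, then $u_1-u_2$ would be nilpotent modulo the maximal ideal of $\oo_\Gamma$. So $u$ would take a single value on a general fiber over $\Gamma$. This proves the claim.

Apply Lemma~\ref{lem:initial} to $\partial$ and $\nu=-\deg_s$. The ring $\gr\oo(M)\subset\cc(V)[s]$ contains $\cA$, and $\bar\omega=\omega$. Let $v=v_{\bar\partial}$, so $v\le0$ on $\cA\setminus\{0\}$. The form $b\omega^2/(\pi s^2)$ is logarithmic. By Lemma~\ref{lem:large}, we have $v(\pi s^2)<v(b)\le0$. If $g\in\ker\partial$, then $v(\bar g)=0$, while $\bar g^2=(c^2\pi^n)(\pi s^2)^n$. This forces $n=0$. So $\ker\partial\subset\cA$. Equality holds because both rings have transcendence degree two and $\ker\partial$ is algebraically closed in $\oo(M)$.

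(2) We have $\oo(M_h)=\cA_h[t]$. Suppose that a component $E$ of $\{\pi=0\}\subset M$ meets $M_h$, and let $\Gamma$ be the curve it dominates. A function in $\cc(V)$ that is regular along $E$ lies in $\oo_\Gamma$. So $\oo(V)\subset\cA_h\subset\oo_\Gamma$, and $\cR_\Gamma=\oo_\Gamma[t]$. The general fiber over $\Gamma$ is then connected, contrary to the condition on $u$.

(3) Suppose that $(V,\eta)$ is negative. Then $\omega/s$ is logarithmic. Degenerate $\partial$ as in (1), so that $v(s)<0$. An element $g$ of degree $n$ in $s$ has initial form $(\partial_0^ng/n!)\,s^n\in\cA s^n$. As before, it follows that $\ker\partial=\cA$. Thus $\cA_h=\oo(\Gm^2)$.

The pull-back of $\eta$ to $M$ is the contraction of $\omega$ with $\partial_0$, so it is regular. Hence $\eta$ is regular on $\Gm^2$, and is therefore the invariant form. Since $V$ is normal and $V\setminus\rho(M)$ is finite, we have $\cA=\oo(V)$. Multiplying a character by a high power of $h$, we find a nonconstant character in $\oo(V)$. It is positive on some toric valuation, a contradiction.
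\end{proof}

\section{Cones and quartics with a triple point}\label{sec:triple}

In this section, we treat the quartics with a point of multiplicity at least three. We start with a family that contains some cones and is needed again for double points.

\begin{lemma}\label{lem:binary}
Let $F=u^2-k(x,y)$, where $u=wx+q(y,z)$ is a quadratic form. If $U$ contains a torus, then $F$ is standard.
\end{lemma}

\begin{proof}
We have $k\neq0$, as $F$ is not a square. If $k=\ell^4$, then $\chi=(u+\ell^2)/(u-\ell^2)$ is a nonconstant unit on $U$ and $\chi-1$ has no simple zero. This contradicts Lemma~\ref{lem:units}(1). So $k$ is not a fourth power. If $x^2\mid k$, then $\psi=k(1,y)$ has degree one or two, and $F$ is of type (III) after exchanging $y$ and $z$.

We may thus assume that $k(1,y)$ has degree at least three and no quadruple root. After a translation of $y$, compensated by a change of $w$, we may also assume that a triple root, if there is one, is $y=0$. Then the forms
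\begin{equation}\label{eq:curveforms}
y\,dy^2/k(1,y)\qquad\text{and}\qquad dy^3/k(1,y)
\end{equation}
are logarithmic on $\pp^1$.

\medskip
\noindent\textit{Case 1:} $q$ does not involve $z$.

Then $U$ maps onto $V=\pp^2_{x,y,w}\setminus\{F=0\}$. In the chart $x=1$, put $\tau=u/\sqrt k$ and
\[
\theta=\frac{du\wedge dy}{u^2-k}=\frac{d\tau}{\tau^2-1}\wedge\frac{dy}{\sqrt k}.
\]
The divisor of $\theta$ on $\pp^2$ is $\{x=0\}-\{F=0\}$. So $y\theta^2$ and $u\theta^3$ are regular on $V$. They are logarithmic by~\eqref{eq:curveforms}. The ratio $(y\theta^2)^3/(u\theta^3)^2$ is nonconstant, contradicting Lemma~\ref{lem:units}(2).

\medskip
\noindent\textit{Case 2:} $q$ has degree one in $z$.

We may assume that $u=wx+yz$. This form is preserved by any linear change of $(x,y)$ combined with the dual change of $(w,z)$. If $k$ has a multiple root, we can thus arrange that $x^2\mid k$, and $F$ is standard. Otherwise, $V=\{u^2=k(x,y)+1\}$ is negative by Lemma~\ref{lem:negative}(1). The map $\rho=(x,y,u)$ is a ruling with $\eta=dx\wedge dy/u$, $s=z/x$, and $\partial_0=x\partial_z-y\partial_w$. It misses only two points of $V$. This contradicts Proposition~\ref{prop:ruling}(3).

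\medskip
\noindent\textit{Case 3:} $q$ has degree two in $z$.

We may assume that $q=z^2+\gamma y^2$. The same $\rho$, $V$, $\eta$, $s$ give a ruling with $\partial_0=x\partial_z-2z\partial_w$. The fibers over $x=0$ are given by $z^2=u-\gamma y^2$, and the right side vanishes on no component of $V\cap\{x=0\}$. Since $\partial_0z=x$, the ruling splits along $x$. With $\lambda=y/x$ and $\sigma=k(x,y)$, we have
\[
\frac{y\eta^2}{x}=\frac{\lambda\,(d\lambda\wedge d\sigma)^2}{k(1,\lambda)\,\sigma(\sigma+1)},
\]
which is logarithmic by~\eqref{eq:curveforms}. By Proposition~\ref{prop:ruling}, the function $x$ is a unit on a torus in $M$. But for general $c$, the surface $M\cap\{x=c\}$ is the product of $\aff^1$ and the genus one curve $u^2=k(c,y)+1$. This contradicts Lemma~\ref{lem:units}(1).
\end{proof}

\begin{proposition}\label{prop:cone}
If $B$ is a cone and $U$ contains a torus, then $F$ is standard.
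\end{proposition}

\begin{proof}
Let $F\in\cc[x,y,w]$ define the plane curve $C$. By Lemma~\ref{lem:units}(2), we have $\bar\kappa(\pp^2\setminus C)\le0$. If $C$ had only nodes and ordinary cusps, then $(\pp^2,\frac56C)$ would be log canonical with ample log canonical class, giving $\bar\kappa=2$. So $C$ has a worse singular point, which we put at $x=y=0$.

If it is a double point, then we may assume that $F=w^2x^2+wg(x,y)+k(x,y)$, and $x\mid g$ because the point is not an ordinary cusp. After completing the square, Lemma~\ref{lem:binary} applies.

If it is a triple point, then $F=wg(x,y)+k(x,y)$. If $g$ has a multiple root, then $F$ is of type (I). Otherwise, for every linear form $\ell(x,y)$, the form given in the chart $x=1$ by
\[
\frac{\ell\,dy\wedge dw}{F}=\frac{\ell\,dy}{g}\wedge d\log F
\]
is logarithmic and regular on $\pp^2\setminus C$. This contradicts $\bar\kappa\le0$.

If it is a quadruple point, then $C$ consists of concurrent lines. At most two of them are distinct, by Lemma~\ref{lem:units}(1). As $F$ is not a square, it is $x^3w$ in suitable coordinates, which is of type (I).
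\end{proof}

\begin{proposition}\label{prop:triple}
Let $F=wF_3+F_4$, where $F_3\neq0$ defines a singular cubic. If $U$ contains a torus, then $F$ is standard.
\end{proposition}

\begin{proof}
Unless $F$ is of type (I), we may assume that $F_3=g=\ell_1\ell_2\ell_3$, where the $\ell_i$ are pairwise independent linear forms in $x,y$. Let $k_i$ be the degree in $z$ of the restriction of $F_4-1$ to $\ell_i=0$. If all $k_i$ are zero, then $g$ divides $F_4-F_4(x,y,0)$, so $B$ is a cone and Proposition~\ref{prop:cone} applies. If some $k_i$ is one, choose coordinates with $\ell_i=x$, $g=xy(x+y)$, and $F_4(0,y,z)=y^3z$. Then $F$ is of type (II).

We derive a contradiction in the remaining case. Let $\pi$ be the product of the $\ell_i$ with $k_i\geq2$. It is nonconstant, and $g/\pi$ divides $F_z$. The map $\rho=(x,y)\colon M\to\aff^2$ is a ruling with
\[
\eta=\frac{\pi\,dx\wedge dy}{g},\qquad s=\frac z\pi,\qquad\partial_0=\pi\partial_z-\frac{\pi F_z}{g}\partial_w.
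\]
If $k_i\geq2$, the fiber over a nonzero point of $\ell_i=0$ is cut out by a polynomial of degree $k_i$ in $z$. Its roots are distinct for a general point, because the level set $\{F_4=1\}$ in the plane $\ell_i=0$ is smooth. The fiber over the origin has dimension at most one. So the ruling splits along $\pi$, with $u=z$. Let $\partial$ and $h$ be as in Lemma~\ref{lem:cylinder}. We first show that $\ker\partial=\cA$.

\medskip
\noindent\textit{Case 1:} $\pi\neq g$.

By~\eqref{eq:binary}, the form $\eta^2/\pi$ is logarithmic if $\deg\pi=2$, and $\eta^2$ is logarithmic if $\deg\pi=1$. So Proposition~\ref{prop:ruling}(1) applies, with $b=1$ or $b=\pi$.

\medskip
\noindent\textit{Case 2:} $\pi=g$.

Let $\cR\subset\cc(x,y)[z]$ be the graded ring of $\oo(M)$ for the degree in $z$. Let $q(x,y)z^k$ be the leading term of $F_4$, so that $k\geq2$. We claim that, in suitable coordinates,
\begin{equation}\label{eq:gens}
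\cR=\cc[x,y,z,\,qz^k/g]\qquad\text{or}\qquad\cR=\cc[x,y,z,\,xz^3/g,\,y^2z^2/x].
\end{equation}
Give each member of a generating set of $\oo(M)$ its degree in $z$ as a weight. If the top parts of some relations generate all relations among the leading terms of the generators, then these leading terms generate $\cR$. If $q$ is prime to $g$, we use $x,y,z,w$ and the irreducible polynomial $wg+qz^k$. Otherwise, since all $k_i\geq2$, we have $k=3$, and we may assume that $q=\ell_1=x$ and $k_1=2$. Add the generator $w'=(F-F_4(0,y,z))/x$, which has degree two in $z$ on $M$. The two relations have top parts $w\ell_2\ell_3+z^3$ and $xw'+cy^2z^2$, with $c\neq0$. They define a scheme in $\aff^5$ that is integral of dimension three where $g\neq0$ and has dimension two where $g=0$. Being a complete intersection, it is integral. This proves~\eqref{eq:gens}.

In particular, $\cR$ is also graded by total degree. Suppose that $\ker\partial\not\subset\cA$. Apply Lemma~\ref{lem:initial} for the degree in $z$ and then for the total degree. We get a derivation $\partial'$ of $\cR$, admissible for $\omega=dx\wedge dy\wedge dz/g$, that kills a nonzero bihomogeneous element $f$ of degree $n>0$ in $z$. By~\eqref{eq:gens}, $f$ has nonnegative total degree, and its only poles are along the $\ell_i$, of order at most $n/2$. Hence $f^2=b\cdot(z^2/g)^n$ for a binary form $b$ of degree at least $n$. So $f^2$ is a product of linear forms in $x,y$ and of $n$ factors $\ell z^2/g$ with $\ell$ linear. By~\eqref{eq:binary}, the form
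\[
\frac{\omega^2}{\ell z^2/g}=\frac{(dx\wedge dy\wedge d\log z)^2}{\ell g}
\]
is logarithmic. Lemma~\ref{lem:large} gives $v_{\partial'}(f)<0$, a contradiction. Thus $\ker\partial\subset\cA$, and equality follows as before.

\medskip
In both cases, Proposition~\ref{prop:ruling}(2) shows that $\pi$ is a unit on $\operatorname{Spec}\cA_h=\Gm^2$. If $k_i=0$, then $\rho(M)$ meets $\ell_i=0$ in a finite set. So the image of the dominant morphism $(x,y)\colon\Gm^2\to\aff^2$ meets $g=0$ in a finite set. Let $\ell_j$ divide $\pi$. A general fiber of the unit $\ell_j$ consists of copies of $\Gm$, and they map nonconstantly to an affine line with two points removed. This contradicts Lemma~\ref{lem:units}(1).
\end{proof}

\section{Quartics with a double point}\label{sec:double}

In this section, $B$ has a double point at $p=\{x=y=z=0\}$ with tangent cone $x^2$. We study three normal forms and then prove the main theorem.

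\begin{proposition}\label{prop:tacnode}
Let $F=(wx+q(y,z))^2-f(x,y,z)$, where $f_0=f(0,y,z)$ is zero or has a multiple root. If $U$ contains a torus, then $F$ is standard.
\end{proposition}

\begin{proof}
Put $u=wx+q$. In the chart $x=1$ we have $\psi=f(1,y,z)$ and $S=\{u^2=\psi\}$.

\medskip
\noindent\textit{Case 1:} $f$ defines a curve that is smooth or nodal at each of its points on $x=0$.

If $f_0\neq0$ has roots of multiplicity at most two, then $S$ is negative by Lemma~\ref{lem:negative}(1). Indeed, a quadruple point of $f$ would lie off $x=0$, and the double root of $f_0$ would then give a double line. If $f_0=0$, then $\psi$ is a cubic polynomial whose cubic part has distinct roots, so $S$ is of type DE with top part $D_4$. Otherwise we may assume that $f_0$ is $y^3z$ or $y^4$. If $f$ is smooth at $[0:0:1]$, then $\psi$ contains $z^3$. If it is nodal there, then $\psi$ contains $yz^2$ but not $z^3$. Up to nonzero coefficients, the top part of $\psi$ is as follows.
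\[
\begin{array}{c|cccc}
\text{top part}&y^3z+z^3&y^3z+yz^2&y^4+z^3&y^4+yz^2\\ \hline
\text{weights of }(y,z)&(2,3)&(1,2)&(3,4)&(2,3)\\
\text{type}&E_7&D_6&E_6&D_5
\end{array}
\]
So Proposition~\ref{prop:boundary} excludes this case.

\medskip
\noindent\textit{Case 2:} The condition of Case 1 fails.

After a linear change of $y,z$, we have $f=\ell^2z^2+cz+k$, where $\ell,c,k$ are binary forms in $x,y$. If $\ell\neq0$, or if $c(1,y)$ is nonzero with at most one distinct root, then $F$ is of type (III). If $\ell=c=0$, then Lemma~\ref{lem:binary} applies. So assume that $\ell=0$ and that $xc\neq0$ has at least three distinct roots. If $q$ does not involve $z$, then $F$ is linear in $z$ with coefficient $-c(x,y)$, and Proposition~\ref{prop:triple} applies.

Assume that $q$ involves $z$. On $M$ we have $z=(u^2-k-1)/c$ and $w=(u-q)/x$. The derivation $\partial_0=F_w\partial_z-F_z\partial_w$ sends $u$ to $xc$. So $\rho=(x,y)$ is a ruling with $\eta=dx\wedge dy$ and $s=u/(xc)$. Over a point with $c=0$ and $x\neq0$, the fiber is given by $u^2=k+1$. Over $x=0$, it is given by $q^2-cz-k=1$, an equation without $w$ that is nontrivial for every $y$. This equation defines a smooth curve in the $(y,z)$-plane, so it has $2\deg_zq$ distinct roots for general $y$. On these roots $u=q$ takes at least two values.

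Hence the ruling splits along $xc$, and $\eta^2/(xc)$ is logarithmic by~\eqref{eq:binary}. By Proposition~\ref{prop:ruling}, three pairwise independent linear forms in $x,y$ are units on a torus in $M$. The ratio of two of them contradicts Lemma~\ref{lem:units}(1).
\end{proof}

In the next two propositions, $F$ has the form
\begin{equation}\label{eq:J}
F=(wx+q(y,z))^2+wy^3+G(x,y,z).
\end{equation}
We use the following standard fact. Give local coordinates the weights $(1,1,1)$, $(2,1,1)$, or $(3,2,1)$. If the lowest part of a surface equation has weight $3$, $4$, or $6$, respectively, and has an isolated singularity, then the surface singularity is simple elliptic.

\begin{proposition}\label{prop:line}
In~\eqref{eq:J}, assume that $q$ does not contain $z^2$, that $G$ contains neither $z^4$ nor $yz^3$, and that $p$ is not simple elliptic. If $U$ contains a torus, then $F$ is standard.
\end{proposition}

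\begin{proof}
In the notation of type (III), we have $F_3=xq+\frac12y^3$. In the chart $x=1$, the surface $S$ is $\{u^2=\psi\}$, where
\[
\psi=\tfrac14y^6+y^3q-G(1,y,z)=ez^3+a(y)z^2+b(y)z+c(y),
\]
with $e\in\cc$, $\deg a\le2$, $\deg b\le4$, and $\deg c=6$. We will make substitutions $t=z-r(y)$. If $\deg r=2$, a linear change of the coordinate $z$ makes $t$ proportional to $z+y^2$, as required in type (III).

\medskip
\noindent\textit{Case 1:} $e=0$ and $a=0$.

If $q$ does not involve $z$, then $B$ is a cone or $F$ is linear in $z$ with a binary cubic as coefficient. So Proposition~\ref{prop:cone} or~\ref{prop:triple} applies. Otherwise we may write
\[
F=(wx+yz)^2+wc_1(x,y)+zc_2(x,y)+k(x,y).
\]
This shape is preserved by dual linear changes of $(x,y)$ and $(w,z)$, and the quartic $yc_1-xc_2$ is preserved up to a scalar. So we may assume that $x$ divides this quartic, that is, $x\mid c_1$. Completing the square in $w$ gives an equation as in Proposition~\ref{prop:tacnode}, with $y^3\mid f_0$.

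\medskip
\noindent\textit{Case 2:} $e=0$ and $a\neq0$.

If $a$ is a square, then $F$ is of type (III). Otherwise $a$ has degree one or two and simple roots. Choose $r$ such that $\psi=at^2+b_1t+c_1$ with $\deg b_1<\deg a$. Then $c_1=c-ar^2+b_1r$.

If $\deg a=1$, then $ar^2$ is zero or has odd degree, and $n=\deg c_1\geq6$. For the weights $(2,n-1)$ of $(y,t)$, the top part of $\psi$ is $yt^2+y^n$ up to coefficients. So $S$ is of type DE, with top part $D_{n+1}$. If $\deg a=2$ and $\deg c_1\geq2$, then $S$ is negative by Lemma~\ref{lem:negative}(3). By Proposition~\ref{prop:boundary}, we must have $\deg a=2$ and $\deg c_1\le1$. Then $\deg r=2$, and $\psi$ is quadratic in $y$ over $\cc[t]$, with leading coefficient a nonzero multiple of $t^2$. So $F$ is of type (III).

\medskip
From now on $e\neq0$. Let $a_2$ and $b_4$ be the coefficients of $y^2$ in $a$ and of $y^4$ in $b$. For the weights $(3,2,1)$ of $(x,y,z)$, the lowest part of $F(x,y,z,1)$ is
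\[
(x+b_4yz)^2+y^3-exz^3-a_2y^2z^2.
\]
Its discriminant in $x$, evaluated at $(y,z)=(-e\lambda,1)$, is $4e^2(e\lambda^3+a_2\lambda^2+b_4\lambda+\frac14)$. As $p$ is not simple elliptic, this cubic has a multiple root $\lambda_0$, which is nonzero. The same cubic, with $\lambda=z/y^2$, gives the top part of $\psi$ for the weights $(1,2)$ of $(y,z)$. In the remaining cases, $r$ has leading term $\lambda_0y^2$.

\medskip
\noindent\textit{Case 3:} $\lambda_0$ is a double root.

It is a simple root of the derivative of the cubic. So we can solve successively for the other two coefficients of $r$ to get $\deg\psi_z(y,r(y))\le1$. Then $\psi=et^3+a_1t^2+b_1t+c_1$ with $\deg a_1=2$, $\deg b_1\le1$, and $\deg c_1\le5$. By Lemma~\ref{lem:negative}(2) and Proposition~\ref{prop:boundary}, we have $\deg c_1\le1$. As in Case 2, $F$ is of type (III).

\medskip
\noindent\textit{Case 4:} $\lambda_0$ is a triple root.

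Taking $r=-a/(3e)$, we get $\psi=et^3+b_1t+c_1$ with $\deg b_1\le3$ and $\deg c_1\le5$. The first of the following conditions that holds shows that $S$ is of type DE:
\begin{itemize}
\item $\deg c_1=5$, with top part $E_8$;
\item $\deg b_1=3$, with top part $E_7$;
\item $\deg c_1=4$, with top part $E_6$;
\item the cubic part of $\psi\in\cc[y,t]$ has distinct roots, with top part $D_4$.
\end{itemize}
By Proposition~\ref{prop:boundary}, none of them holds. After adding a multiple of $y$ to $t$, the cubic part is divisible by $t^2$. Thus, after a linear change of $z$,
\[
\psi=m^2y^2+P(t)y+R(t),\qquad t=z+y^2,
\]
with $m\in\cc$, $\deg P\le2$, and $\deg R=3$. So $F$ is of type (III), unless $m=0$ and $P$ either has two distinct roots or is zero. We exclude these two possibilities. Introduce the forms
\[
Z=xz+y^2,\qquad u=x^2w+F_3,\qquad\tilde P=x^4P(Z/x^2),\qquad\tilde R=x^6R(Z/x^2).
\]
Then $x^2F=u^2-xy\tilde P-\tilde R$. On $\{x\neq0\}\subset\aff^4$, the functions $(x,y,Z,u)$ are coordinates, with Jacobian $x^3$. On $M\cap\{x=0\}$, we have $y\neq0$, $F_w=y^3$, and $(Z,u)=(y^2,\frac12y^3)$. This surface is $\Gm\times\aff^1$ with coordinates $(y,z)$.

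\medskip
\noindent\textit{Case 4.1:} $P$ has two distinct roots.

Let $\rho=(x,Z)\colon M\to\aff^2$, $\eta=dx\wedge dZ$, $\pi=x^2\tilde P$, and $s=u/\pi$. Then $\omega=\eta\wedge ds$, and $y,z,w$ are polynomials in $u$ over $\cc(x,Z)$. The derivation $d/ds$ is regular on $M$, since it is $g\mapsto\eta\wedge dg/\omega$ up to a constant. So this is a ruling. The fibers over $\tilde P=0$, $x\neq0$ are given by $u^2=x^2+\tilde R$. Those over $x=0$ are given by $y^2=Z$, with $u=\frac12y^3$. Hence the ruling splits along $\pi$.

With $t=Z/x^2$, the form $\eta^2/\pi=(d\log x\wedge dt)^2/P(t)$ is logarithmic. By Proposition~\ref{prop:ruling}, both $x$ and $\tilde P$ are units on a torus in $M$. So $t$ is a nonconstant regular function on this torus that omits two values, contradicting Lemma~\ref{lem:units}(1).

\medskip
\noindent\textit{Case 4.2:} $P=0$.

If $R$ has a multiple root, we move it to zero by adding a multiple of $x$ to $z$. Suppose that it is triple. The divisibility of $u^2-\tilde R$ by $x^2$ gives $\tilde R=\frac14Z^3$ and $F_3\equiv\frac12y^3+\frac34xyz$ modulo $x^2$. After a linear change of $w$, we get $F=\Delta$, where
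\begin{equation}\label{eq:disc}
x^2\Delta=\big(x^2w+\tfrac34xyz+\tfrac12y^3\big)^2-\tfrac14(xz+y^2)^3.
\end{equation}
Up to a constant, $\Delta$ is the discriminant of $x\lambda^3+3y\lambda^2-3z\lambda+4w$. So $U=\mathrm{PGL}_2/S_3$ has a non-abelian fundamental group. This is impossible, as the fundamental group of a torus in $U$ surjects onto that of $U$.

So $R$ has no triple root. Let $V=\{u^2=\tilde R+x^2\}\subset\aff^3_{x,Z,u}$. The discriminant in $Z$ has degree at most $12$ and order four at $x=0$. So it has order less than $12$ everywhere, and $V$ is Du Val. If $R$ has simple roots, then the closure of $V$ in $\pp(1,1,2,3)$ has a smooth irreducible anticanonical boundary. If $R$ has a double root, then Lemma~\ref{lem:negative}(2) applies. In both cases $V$ is negative for $\eta=dx\wedge dZ/u$.

Let $\rho=(x,Z,u)$ and $s=y/x$. Then $\omega=\eta\wedge ds$. Over $x\neq0$, the threefold $M$ is a product with the $y$-line. The derivation $d/ds$ sends $(x,y,z)$ to $(0,x,-2y)$, and these are local coordinates along $x=0$. So it is regular on $M$, and we have a ruling. The image of $\rho$ misses only the origin, contradicting Proposition~\ref{prop:ruling}(3).
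\end{proof}

\begin{proposition}\label{prop:conic}
In~\eqref{eq:J}, assume that $q$ contains $z^2$, that $\deg_zG\le2$, and that $p$ is not simple elliptic. If $U$ contains a torus, then $F$ is standard.
\end{proposition}

\begin{proof}
Scale $z$ so that $q$ is monic in $z$. Let $\xi=wx+q$ and let $a(x,y)$ be the coefficient of $z^2$ in $G$. In the chart $w=1$, give $(\xi,y,z)$ the weights $(3,2,1)$. The lowest part of $F$ is $\xi^2+k(-z^2,y)$, where $k=y^3-xa$. As $p$ is not simple elliptic, we have $k=y_1^2(y_1-\alpha x)$ for some $y_1=y-\lambda x$ and $\alpha\in\cc$.

Write $y^3=y_1^3+2xq_1(x,y)$. Then $wy^3=wy_1^3+2q_1(\xi-q)$, and
\[
F=(\xi+q_1)^2+wy_1^3+(G-2qq_1-q_1^2).
\]
The coefficient of $z^2$ in the last bracket is $a-2q_1=\alpha y_1^2$. Take $y_1$ as the new $y$, and add suitable linear forms in $x,y$ to $z$ and $w$. We reach
\[
F=\xi^2+wy^3+\alpha y^2z^2+zb(x,y)+c(x,y),\qquad\xi=wx+z^2+\gamma y^2.
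\]

We now work in the chart $y=1$. There $x\phi=\Psi(x,z,\xi)$, where
\[
\Psi=x\xi^2+\xi+(\alpha x-1)z^2+xbz+xc-\gamma.
\]
The map $(x,z,\xi)$ identifies $S=\{\phi=0\}$ with $\{\Psi=0\}$, the inverse being given by $w=-(\xi^2+\alpha z^2+bz+c)$. It respects the residue forms, as $\phi_w=\Psi_\xi$. Write $xb=2(\alpha x-1)r+b_0$, with $r\in\cc[x]$ and $b_0\in\cc$, and with $b_0=0$ if $\alpha=0$. For $t=z+r$, we get
\[
\Psi=x\xi^2+\xi+(\alpha x-1)t^2+b_0t+C(x),\qquad C=xc-\gamma-(\alpha x-1)r^2-b_0r.
\]
Let $n=\deg C$. If $\alpha\neq0$ and $n\geq2$, then $S$ is negative by Lemma~\ref{lem:negative}(3). If $\alpha=0$ and $n\geq3$, then $S$ is of type DE, with top part $D_{n+1}$ for the weights $(2,n-1,n)$ of $(x,\xi,t)$. Both are excluded by Proposition~\ref{prop:boundary}, applied in this chart. So $C=\delta x^2+\epsilon x+C(0)$ with $\alpha\delta=0$.

Since $\deg(xc)\le5$, it follows that $r=\kappa x^2+\kappa'x+\beta$. Take $z+\kappa'x$ and $w-2\kappa'z-\kappa'^2x$ as the new $z$ and $w$. This preserves the expression of $\xi$. With $Z$ and $W$ as in~\eqref{eq:IV}, we have $t=Z+\beta$, and
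\[
x\phi-x\big(\xi^2+\alpha(Z+\beta)^2+W+\delta x+\epsilon\big)
\]
is a polynomial in $Z$ alone. It is divisible by $x$, so it is zero. Thus $F$ is of type (IV), unless $\alpha=\delta=0$.

Suppose that $\alpha=\delta=0$. If $\kappa=0$, then Lemma~\ref{lem:binary} applies after exchanging $x$ and $w$. Assume that $\kappa\neq0$, and pass to the forms $Z=yz+\kappa x^2$ and $W=y^2w-2\kappa xyz-\kappa^2x^3$. They satisfy
\[
F=\xi^2+yW+\epsilon y^4,\qquad y^2\xi=xW+Z^2+\gamma y^4.
\]
The Jacobian of $(y,\xi,W,Z)$ is $\pm yW$. Let $\rho=(y,\xi,W)$, which maps $M$ to the smooth surface $V=\{\xi^2+yW+\epsilon y^4=1\}$. This is a ruling with $\eta=d\log y\wedge d\xi$ and $s=Z/(yW)$, where $\partial_0$ is the Jacobian derivation of $(y,\xi,W)$ up to sign.

All fibers of $\rho$ have dimension at most one. Over a general point of a component of $y=0$, we have $W=-\kappa^2x^3$, so $Z=\kappa x^2$ takes three values. Over a general point of a component of $W=0$, we have $Z^2=y^2\xi-\gamma y^4\neq0$, so $Z$ takes two values. Hence the ruling splits along $yW$. Moreover,
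\[
\frac{\eta^2}{yW}=\Big(d\log y\wedge d\log\big(\xi+\sqrt{\xi^2+\epsilon y^4-1}\,\big)\Big)^2
\]
is logarithmic. By Proposition~\ref{prop:ruling}, $y$ and $W$ are units on a torus in $M$. They are algebraically independent, so they define a smooth surjection from this torus onto $\Gm^2$. Therefore $1-yW-\epsilon y^4$ has a nonempty reduced divisor of zeros on the torus. This is impossible, as it equals $\xi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:existence}. Conversely, let $T\subset U$ be a torus. We may assume that $F$ is not a square. If $(\pp^3,B)$ is not log canonical, let $p$ be a point where it fails to be so. Otherwise $\omega=\omega_T$, so the pair is crepant birational to a toric pair and has coregularity zero. In that case, let $p$ be a zero-dimensional log canonical center.

The germ $(B,p)$ is not smooth, Du Val, a normal crossing of two branches ($A_\infty$), or a pinch point ($D_\infty$). Indeed, at such a point the pair is log canonical and the point is not a log canonical center. Nor is the germ simple elliptic. At such a point the pair is log canonical and has a log canonical place ruled over an elliptic curve, whereas the log canonical places of $\omega_T$ are rational.

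If $p$ has multiplicity four, then Proposition~\ref{prop:cone} applies. If it has multiplicity three, then its tangent cone is a singular cubic and Proposition~\ref{prop:triple} applies. So let $p$ be a double point. It is not of type $A_n$ for any $n\le\infty$, so we may write $F=w^2x^2+2wF_3+F_4$. It is not of type $D_n$ for any $n\le\infty$, so $F_3(0,y,z)$ is zero or a cube.

If $F_3(0,y,z)=0$, then completing the square and changing $w$ gives $F=(wx+q(y,z))^2-f$. For the weights $(2,1,1)$, the lowest part at $p$ is $(x+q)^2-f(0,y,z)$. As $p$ is not simple elliptic, Proposition~\ref{prop:tacnode} applies.

Otherwise the same operations bring $F$ to the form~\eqref{eq:J}. With $\xi=x+q$, the local equation at $p$ is $\xi^2+y^3+G(\xi-q,y,z)$. If $G$ contains $z^4$, this is an $E_6$ point. If $G$ contains $yz^3$ but not $z^4$, it is an $E_7$ point. If $G$ contains neither, but $G$ contains $xz^3$ and $q$ contains $z^2$, it is an $E_8$ point. All of these are excluded, so Proposition~\ref{prop:line} or Proposition~\ref{prop:conic} applies. In every case $F$ is standard.
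\end{proof}

\section{Examples and questions}\label{sec:examples}

In this section, we illustrate what changes outside the slc range. The first two examples show that neither sufficient condition of~\cite{AFM24} extends to all quartics.

\begin{example}\label{ex:triple}
The quartic $F=wxy(x+y)+z^4$ has a triple point. In the proof of Proposition~\ref{prop:triple} we have $k_1=k_2=k_3=4$, so $U$ contains no torus. On the other hand, put $g=xy(x+y)$. The formulas $z=1+gt$ and $w=(1-z^4)/g$ define an open immersion $\aff^3_{x,y,t}\to M$. So $M$ is rational and $\pi_1(U)$ is cyclic. Thus neither the fundamental group nor the irrationality of the cyclic quartic cover, the obstruction used in~\cite{MO26}, can detect this example.
\end{example}

\begin{example}\label{ex:cubic}
Let $F=\Delta+(xz+y^2)^2$, with $\Delta$ as in~\eqref{eq:disc}. In the chart $x=1$ its equation is $u^2+Z^2-\frac14Z^3$, in the coordinates $(y,Z,u)$ of Proposition~\ref{prop:line}. So $B$ is an irreducible rational quartic, nodal along the affine twisted cubic $u=Z=0$. Its nodal locus does not lie in a plane. Nevertheless, $U$ contains no torus, by Case 4.2 of that proposition.
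\end{example}

\begin{example}
Consider the quartics
\[
(wx+z^2)^2-y^3z-xz^3-x^4\qquad\text{and}\qquad(wx+z^2)^2-y^3z-x^2z^2-x^4.
\]
Each has an isolated double point at $p$ that is not log canonical, with lowest weighted parts $\xi^2-y^3z+z^5$ and $\xi^2-y^3z-z^6$, respectively. The first quartic is of type DE in the chart $x=1$, with top part $E_7$, so its complement contains no torus. The second is of type (III), so its complement contains $\aff^1\times\Gm^2$ by Theorem~\ref{thm:dichotomy}.
\end{example}

Theorem~\ref{thm:main} decides whether a torus exists, but it does not describe all of them.

\begin{question}
Which standard quartics have only finitely many tori in their complement, up to automorphisms of the complement?
\end{question}

Theorem~\ref{thm:dichotomy} and Lemmas~\ref{lem:large} and~\ref{lem:initial} hold in every dimension, while the rest of our argument uses the equations of singular quartic surfaces. The tori of Proposition~\ref{prop:existence} all lie in an affine chart, which suggests a first step in higher dimensions.

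\begin{question}
Let $B\subset\pp^n$ have degree $n+1$, and suppose that $\pp^n\setminus B$ contains a torus. Does it contain one that is disjoint from some hyperplane?
\end{question}

\end{document}
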